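# A short proof of the universality laws for sums of independent random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brailovskaya and van Handel showed that the moments and resolvents of a sum of independent random matrices are close to those of the matching Gaussian matrix. Tropp recently gave a more elementary proof. We derive all three of Tropp's main theorems, with smaller constants, from one differential inequality with a short, self-contained proof. The new step is a decoupling lemma, which replaces each squared summand by its expectation, one summand at a time. In a separate final section, we improve the moment comparison to its optimal order.

## 1. Results

Write $\operatorname{tr}$ for the normalized trace on $d\times d$ matrices and $\|\cdot\|$ for the operator norm. For a random matrix $T$, put $\|T\|_q=(\mathbb E\operatorname{tr}|T|^q)^{1/q}$. Let
$$X=A+\sum_{i=1}^n S_i ,$$
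where $A$ is deterministic and self-adjoint, and the $S_i$ are independent, centered, self-adjoint random matrices, real or complex, with $\|S_i\|\le L$. We may assume $0<L<\infty$. Set
$$V_i=\mathbb ES_i^2,\qquad V=\sum_iV_i,\qquad \sigma^2=\|V\|.$$
Let $Z=A+G$ be the self-adjoint Gaussian matrix with the same mean and covariance as $X$, taken independent of $X$. For $\zeta\in\mathbb C\setminus\mathbb R$, write $R_\zeta(Y)=(\zeta-Y)^{-1}$ and $\eta=|\operatorname{Im}\zeta|$.

**Theorem 1.** *For every integer $p\ge1$ and every $\zeta\in\mathbb C\setminus\mathbb R$,*
$$\big|\|X\|_{2p}-\|Z\|_{2p}\big|\le\min\big\{(14p^2\sigma^2L)^{1/3}+3pL,\ \ 6p^2L\big\},\tag{A}$$
$$\big|\mathbb E\operatorname{tr}R_\zeta(X)-\mathbb E\operatorname{tr}R_\zeta(Z)\big|\le \frac{3\sigma^2L}{\eta^4},\tag{B}$$
$$\big|\|R_\zeta(X)\|_{2p}-\|R_\zeta(Z)\|_{2p}\big|\le\frac{\max\{24p^2\sigma^2L,\ 8p^3L^3\}}{\eta^4}.\tag{C}$$

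### Previous work

Estimates of this form are due to Brailovskaya and van Handel [1, Theorems 2.9, 2.10, 6.8]. Their proof uses high-order cumulant expansions, Möbius inversion and a multivariate trace inequality.

The simplest previous proof I know is Tropp's [2]. His main results, Theorems A–C, have the same hypotheses as Theorem 1 and the following right-hand sides:

- (A): $(16p^2\sigma^2L)^{1/3}+16pL$, and also $32p^2L$ provided $pL^2\le\sigma^2$;
- (B): $4\sigma^2L/\eta^4$;
- (C): $(48p^2\sigma^2L+72p^3L^3)/\eta^4$.

Theorem 1 therefore contains all three. In [3], Tropp also obtains sharper one-sided bounds for extreme eigenvalues by means of Stahl's theorem. Those bounds do not cover (A)–(C).

### What is new

Like [1] and [2], we interpolate between $X$ and $Z$. The $i$th summand then contributes an error of the form $L\,\mathbb E\operatorname{tr}[S_i^2g(Y)^2]$, where $g$ is a weight and $Y$ depends on $S_i$. This dependence is the main difficulty. In [1] it is removed by expanding to high order. In [2] it is handled by exchangeability, Hölder's inequality and a matrix Rosenthal inequality.

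We use two observations instead.

1. If $\log g$ is Lipschitz with constant small compared with $1/L$, then $S_i^2$ can be replaced by $V_i$ at the cost of a constant factor (Lemma 3). The proof is essentially the triangle inequality.
2. Replacing $x^{2p}$ by $|3\mathrm ipL-x|^{2p}$ puts moments in the same class as resolvents, so one computation proves (A), (B) and (C).

This removes the exchangeable triples and discrete integration by parts of [2, §6] and the matrix difference calculus of [2, §§4, 10.1]. It also removes the matrix Rosenthal inequality and the Burkholder–Davis–Gundy inequality behind it [2, Appendix B]. We keep one Cauchy–Schwarz step from [2], in a simpler form that is proved in Lemma 4. The only outside tools are Gaussian integration by parts and the Hölder and Jensen inequalities. The proof also gives a relative-error form of (C), stated in (5) below.

Sections 2–4 contain the entire proof of Theorem 1. Section 5, which is not needed for it, uses the same starting identity to remove the variance term from (A).

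**Theorem 2.** *For every integer $p\ge1$, we have $\big|\|X\|_{2p}-\|Z\|_{2p}\big|\le84\,pL$. The order $pL$ is optimal.*

## 2. Interpolation

This section is the standard leave-one-out computation of Lindeberg and Stein, carried out along the Gaussian interpolation path (see, for example, [4]). Let $h$ be a rational function with no real poles, and put
$$F(Y)=\operatorname{tr}h(Y),\qquad Y_s=A+s\sum_iS_i+\sqrt{1-s^2}\,G,\qquad u(s)=\mathbb EF(Y_s).$$
Thus $Y_0=Z$ and $Y_1=X$. Every function below grows at most exponentially, the $S_i$ are bounded, and $G$ is Gaussian. Hence all expectations are finite, and we may differentiate under them.

Fix $s\in(0,1)$. Let $W_i=Y_s-sS_i$, which is independent of $S_i$. Let $S_i'$ be a copy of $S_i$ independent of everything else. For $r\in[0,1]$, define
$$\varphi_i(r)=\mathbb E\,D^2F(W_i+rS_i)[S_i,S_i],\qquad \psi_i(r)=\mathbb E\,D^2F(W_i+rS_i)[S_i',S_i'].$$
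By independence, $\varphi_i(0)=\psi_i(0)$ and $\mathbb E\,DF(W_i)[S_i]=0$. The fundamental theorem of calculus and Gaussian integration by parts give, respectively,
$$\mathbb E\,DF(Y_s)[S_i]=\int_0^s\varphi_i(r)\,dr,\qquad \mathbb E\,DF(Y_s)[G]=\sqrt{1-s^2}\,\sum_i\psi_i(s).\tag{1}$$
The second identity uses that $G$ has the same covariance as $\sum_iS_i'$.

Put $\Phi=\sum_i\varphi_i$ and $\Psi=\sum_i\psi_i$. By the chain rule and (1),
$$u'(s)=\int_0^s\big(\Phi(r)-\Psi(s)\big)\,dr.$$
Since $\Phi(0)=\Psi(0)$, it follows that
$$|u'(s)|\le\Lambda\int_0^s(r+s)\,dr=\tfrac32s^2\Lambda\qquad\text{whenever }|\Phi'|,|\Psi'|\le\Lambda\text{ on }[0,1].\tag{2}$$

## 3. Two lemmas

**Lemma 3 (decoupling).** *Let $g:\mathbb R\to(0,\infty)$ be such that $\log g$ is $\theta$-Lipschitz, where $2\theta L<1$. Then, for $r\in[0,1]$ and $H\in\{S_i,S_i'\}$,*
$$\|H\,g(W_i+rS_i)\|_2^2\le\frac{\mathbb E\operatorname{tr}[V_i\,g(Y_s)^2]}{(1-2\theta L)^2}.$$

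*Proof.* For $a,b>0$ we have $|a-b|\le\frac{a+b}2|\log a-\log b|$. Therefore
$$(g(x)-g(y))^2\le\tfrac12\theta^2(x-y)^2\big(g(x)^2+g(y)^2\big).$$
We transfer this to matrices as in the usual proof of Klein's inequality. Let self-adjoint $Y,W$ have orthonormal eigenbases $(v_j),(w_k)$, with eigenvalues $x_j,y_k$. Apply the inequality at $(x_j,y_k)$, multiply by $|\langle v_j,w_k\rangle|^2$, and sum. Since $\langle v_j,(Y-W)w_k\rangle=(x_j-y_k)\langle v_j,w_k\rangle$, and likewise for $g(Y)-g(W)$, we obtain
$$\operatorname{tr}\big(g(Y)-g(W)\big)^2\le\tfrac12\theta^2\operatorname{tr}\big[(Y-W)^2\big(g(Y)^2+g(W)^2\big)\big].\tag{3}$$

Let $N<\infty$ be the supremum of the numbers $\|Hg(W_i+rS_i)\|_2$ over $r\in[0,1]$ and $H\in\{S_i,S_i'\}$. By (3),
$$\|g(W_i+rS_i)-g(W_i)\|_2\le\theta N.$$
So each of these numbers is within $\theta LN$ of $\|Hg(W_i)\|_2$. By independence, this last quantity is the same for both choices of $H$. Any two of the numbers therefore differ by at most $2\theta LN$, and in particular
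$$N\le\|S_i'\,g(Y_s)\|_2+2\theta LN.$$
Finally, $\|S_i'g(Y_s)\|_2^2=\mathbb E\operatorname{tr}[V_i\,g(Y_s)^2]$, because $S_i'$ is independent of $Y_s$. ∎

For Theorem 1, we take $h(x)$ to be one of
$$|\zeta-x|^{2p}\ \ (p\ge2),\qquad(\zeta-x)^{-1},\qquad|\zeta-x|^{-2p}.$$
Let $m=2p,\,-1,\,-2p$ be the corresponding degree, and put $\kappa=|m(m-1)(m-2)|$.

**Lemma 4.** *Let $Y,H_1,H_2,H_3$ be random self-adjoint matrices with $\|H_j\|\le L$, and put $B=|\zeta-Y|^{(m-3)/2}$. Then*
$$\mathbb E\big|D^3F(Y)[H_1,H_2,H_3]\big|\le\kappa L\max_j\|H_jB\|_2^2 .$$

*Proof.* The matrix $h(Y)$ is a product of $|m|$ factors. These are all of the form $z-Y$, or all of the form $R=(z-Y)^{-1}$, with $z\in\{\zeta,\bar\zeta\}$. Differentiation in direction $H$ turns $z-Y$ into $-H$, and $R$ into $RHR$. By the product rule, $D^3F$ is a sum of $\kappa$ terms
$$\pm\operatorname{tr}[H_1C_1H_2C_2H_3C_3],$$
up to the order of the $H_j$. Here the $C_j$ are products of such factors, $|m-3|$ of them in total.

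Work in an eigenbasis of $Y$, so that $B=\operatorname{diag}(b_k)$. Then $C_j=U_jB^{a_j}$, where $U_j$ is a diagonal unitary, $a_j\ge0$ and $a_1+a_2+a_3=2$. Put $K_j=H_jU_j$. For $a\in[0,1]$, the inequality $b_k^{2a}b_l^{2-2a}\le ab_k^2+(1-a)b_l^2$ gives
$$\|B^aK_jB^{1-a}\|_2^2=\frac1d\,\mathbb E\sum_{k,l}b_k^{2a}b_l^{2-2a}|(H_j)_{kl}|^2\le\|H_jB\|_2^2 .$$
By cycling the trace, assume that $a_1$ is the largest exponent, so that $a_2,a_3\le1$. Split this largest power in two, as in [2, Proposition 5.1]:
$$\operatorname{tr}[H_1C_1H_2C_2H_3C_3]=\operatorname{tr}\big[(B^{a_3}K_1B^{1-a_3})(B^{1-a_2}K_2B^{a_2})K_3\big].$$
Now apply Cauchy–Schwarz and $\|K_3\|\le L$. ∎

## 4. Proof of Theorem 1

Let $g$ be as in Lemma 3, with $g(x)^2\ge|\zeta-x|^{m-3}$ for all real $x$. The derivatives $\varphi_i'(r)$ and $\psi_i'(r)$ have the form
$$\mathbb E\,D^3F(W_i+rS_i)[H,H,S_i],\qquad H\in\{S_i,S_i'\}.$$
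Bound them by Lemma 4 and then Lemma 3, sum over $i$, and apply (2). This gives
$$\boxed{\ |u'(s)|\le\frac32s^2\,\frac{\kappa L}{(1-2\theta L)^2}\;\mathbb E\operatorname{tr}[V g(Y_s)^2].\ }\tag{4}$$
It remains to choose $g$. Note that $x\mapsto\log|\zeta-x|$ is $\frac1{2\eta}$-Lipschitz, because $|t|/(t^2+\eta^2)\le1/(2\eta)$.

**Proof of (B).** Take $h(x)=(\zeta-x)^{-1}$ and the constant weight $g=\eta^{-2}$. Then $\kappa=6$ and $\theta=0$, so $|u'(s)|\le9s^2\sigma^2L/\eta^4$. Integrate over $[0,1]$.

**Proof of (C).** Both norms lie in $(0,1/\eta]$. If $\eta<2pL$, their difference is at most $1/\eta\le8p^3L^3/\eta^4$.

Otherwise take $h(x)=|\zeta-x|^{-2p}$ and $g^2=\eta^{-3}h$. Then $\kappa\le24p^3$ and $2\theta L=pL/\eta\le\frac12$, so (4) gives
$$|u'(s)|\le144\,s^2p^3\sigma^2L\,\eta^{-3}u(s).$$
Integrating $(\log u)'$ and dividing by $2p$, we get
$$\left|\log\frac{\|R_\zeta(X)\|_{2p}}{\|R_\zeta(Z)\|_{2p}}\right|\le\frac{24p^2\sigma^2L}{\eta^3}\qquad(\eta\ge2pL).\tag{5}$$
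This implies (C), since $|a-b|\le\eta^{-1}|\log(a/b)|$ for $a,b\in(0,1/\eta]$.

**Proof of (A).** For $p=1$ the two norms are equal. For $p\ge2$, take
$$\zeta=3\mathrm ipL,\qquad h(x)=|\zeta-x|^{2p},\qquad g(x)^2=|\zeta-x|^{2p-3}.$$
Then $\kappa\le8p^3$ and $2\theta L\le\frac13$. Put $M(s)=u(s)^{1/(2p)}=\|\zeta-Y_s\|_{2p}$. Since $|x|\le|\zeta-x|\le|x|+3pL$,
$$0\le M(s)-\|Y_s\|_{2p}\le3pL.\tag{6}$$
By Hölder's inequality, $\mathbb E\operatorname{tr}[Vg(Y_s)^2]\le\|V\|_{2p/3}M^{2p-3}\le\|V\|_pM^{2p-3}$. As $u'=2pM^{2p-1}M'$, inequality (4) becomes
$$M^2|M'|\le\tfrac{27}2\,s^2p^2L\,\|V\|_p .$$

We bound $\|V\|_p$ in two ways. First, $\|V\|_p\le\sigma^2$, so
$$|M(1)-M(0)|^3\le|M(1)^3-M(0)^3|\le\tfrac{27}2p^2\sigma^2L.$$
Second, $V\preceq|\zeta|^2+A^2+V=\mathbb E|\zeta-Y_s|^2$. Jensen's inequality then gives $\|V\|_p\le M^2$, so
$$|M(1)-M(0)|\le\tfrac92p^2L.$$
Combine these two bounds with (6), using $3pL\le\frac32p^2L$ for the second. This completes the proof of Theorem 1. ∎

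## 5. Complement: the optimal moment bound

To prove Theorem 2, we bound the third derivative by a second derivative instead of a weighted trace. This is in the spirit of the use of Stahl's theorem for the trace exponential in [3], but the argument is elementary. It uses the classical Peano kernel of a divided difference, which also underlies higher-order spectral shift formulas [5].

### 5.1. A bound on the third derivative

Work in an eigenbasis of $Y$, with eigenvalues $\lambda_j$. For continuous $w$, define
$$Q_w(Y,H)=\frac1d\sum_{j,k}|H_{jk}|^2\int_0^1w\big(t\lambda_j+(1-t)\lambda_k\big)\,dt .$$
Let $h$ be a polynomial. Put $f=h'$, and write $f[x,y,z]$ for its second divided difference. The product rule, applied to monomials, gives the standard formulas $D^2F(Y)[H,H]=Q_{h''}(Y,H)$ and
$$D^3F(Y)[H_1,H_2,H_3]=\frac1{3d}\sum_{(a,b,c)}\sum_{j,k,l}f[\lambda_j,\lambda_k,\lambda_l]\,(H_a)_{jk}(H_b)_{kl}(H_c)_{lj},\tag{7}$$
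where $(a,b,c)$ runs over the permutations of $(1,2,3)$.

**Lemma 5.** *For self-adjoint $Y,H_1,H_2,H_3$ with $\|H_a\|\le L$,*
$$\big|D^3F(Y)[H_1,H_2,H_3]\big|\le L\sum_{a=1}^3Q_{|h'''|}(Y,H_a).$$

*Proof.* By continuity, assume that the $\lambda_j$ are distinct. The terms of (7) with $j=k=l$ sum to $d^{-1}\sum_jh'''(\lambda_j)\prod_a(H_a)_{jj}$. This is bounded in modulus by the diagonal part of the right-hand side.

If $x,y,z$ are not all equal, Taylor's formula gives $f[x,y,z]=\int h'''(t)K_t(x,y,z)\,dt$, where $K_t$ is the second divided difference of $(\,\cdot-t)_+$. The kernel $K_t$ is symmetric and vanishes when all three points lie on the same side of $t$. When $t$ separates $x$ from both $y$ and $z$,
$$K_t(x,y,z)=\frac{|x-t|}{(x-y)(x-z)}.$$

Fix $t$ outside the spectrum, and write $j\sim k$ if $t$ separates $\lambda_j$ and $\lambda_k$. Let $v_j^a$ be the vector whose $k$th coordinate is $(H_a)_{kj}/(\lambda_j-\lambda_k)$ for $k\sim j$, and zero otherwise. Substitute $K_t$ for the divided difference in (7), and cycle the separated index into first position. The result is
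$$\frac1d\sum_{(a,b,c)}\sum_j|\lambda_j-t|\,\langle v_j^a,H_bv_j^c\rangle .$$
Its modulus is at most
$$\frac{2L}d\sum_a\sum_j|\lambda_j-t|\,|v_j^a|^2=\frac Ld\sum_a\sum_{(j,k):\,j\sim k}\frac{|(H_a)_{jk}|^2}{|\lambda_j-\lambda_k|}.$$
The equality holds because $|\lambda_j-t|+|\lambda_k-t|=|\lambda_j-\lambda_k|$ for $j\sim k$. Integrating against $|h'''(t)|$ gives the off-diagonal part of the right-hand side. ∎

### 5.2. Proof of Theorem 2

The case $p=1$ is again trivial. Let $q=2p\ge4$ and $h(x)=x^q$, and now put $M=M(s)=\|Y_s\|_q$. Fix $s$ with $M\ge24qL$. The functions $\Phi,\Psi$ of Section 2 are nonnegative. Let $N$ be the largest value that either takes on $[0,1]$.

Considering $|x|\ge M/2$ and $|x|<M/2$ separately gives
$$|h'''(x)|\le\frac{2q}M\big(h''(x)+h''(M/2)\big)\le\frac{2q}M\big(h''(x)+qM^{q-2}\big).$$
Also $Q_1(Y,H)=\operatorname{tr}H^2$ and $\operatorname{tr}V\le M^2$. Lemma 5 therefore yields
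$$|\Phi'|,\ |\Psi'|\le\Lambda:=\frac{6qL}M\big(N+qM^q\big).$$
By (1), Hölder's inequality and $\|A\|_q=\|\mathbb EY_s\|_q\le M$,
$$s\int_0^s\Phi(r)\,dr+(1-s^2)\Psi(s)=q\,\mathbb E\operatorname{tr}\big[Y_s^{q-1}(Y_s-A)\big]\le2qM^q .$$
The left side is an average of values of $\Phi$ and $\Psi$, and any two such values differ by at most $2\Lambda$. Hence $N\le2qM^q+2\Lambda$.

Substituting this in the definition of $\Lambda$ gives $\Lambda\le18q^2LM^{q-1}+\Lambda/2$, so $\Lambda\le36q^2LM^{q-1}$. By (2), $|M'(s)|\le54s^2qL$ whenever $M(s)\ge24qL$. Thus $\max\{M,24qL\}$ changes by at most $18qL$ on $[0,1]$, and
$$|M(1)-M(0)|\le42qL=84pL.$$

*Optimality.* Take $d=1$. Let the $S_i$ equal $2$ with probability $1/3$ and $-1$ otherwise, so that $L=2$. The variance and third cumulant of $X$ both equal $v=2n$. Let $A=\sqrt{qv}$, and put $\mu_k=\mathbb E(\sqrt q+\gamma)^k$ with $\gamma$ standard normal. For fixed $q$ and $n\to\infty$, the moment–cumulant formula gives
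$$\mathbb EX^q-\mathbb EZ^q=\binom q3\mu_{q-3}\,v^{(q-1)/2}+O\big(v^{(q-2)/2}\big),\qquad\mathbb EZ^q=\mu_q\,v^{q/2}.$$
The recursion $\mu_{k+1}=\sqrt q\,\mu_k+k\mu_{k-1}$ shows that $\sqrt q\le\mu_{k+1}/\mu_k\le2\sqrt q$ for $k\le q$. Hence
$$\|X\|_q-\|Z\|_q\longrightarrow\frac{(q-1)(q-2)}6\,\mu_{q-3}\,\mu_q^{1/q-1}\ge\frac{(q-1)(q-2)}{48q}.$$
The right side is of order $pL$. ∎

### 5.3. Unbounded summands

Besides its three main theorems, [2, §§8–10] contains variants in terms of finer statistics, which we do not reproduce verbatim. The moment bounds for unbounded summands [2, Corollary 9.2] follow, up to a universal constant, from the next statement.

**Corollary 6.** *Drop the assumption $\|S_i\|\le L$, and suppose that $\ell=(\mathbb E\max_i\|S_i\|^{2p})^{1/(2p)}$ is finite. Then $\big|\|X\|_{2p}-\|Z\|_{2p}\big|\le Cp\,\ell$ for a universal constant $C$.*

*Proof.* Assume $q=2p\ge4$ and $\ell>0$. Let $T_i=S_i\mathbf 1\{\|S_i\|>2\ell\}$, and let $J$ count the nonzero $T_i$. Markov's inequality gives $\mathbb P(J=0)\ge\frac12$. By independence,
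$$\sum_i\mathbb E\|T_i\|^q\le2\sum_i\mathbb E\big[\|T_i\|^q;\ T_j=0\text{ for all }j\ne i\big]\le2\ell^q .$$
In particular, $\mathbb EJ\le2^{1-q}$. Let $J_i$ count the nonzero $T_j$ with $j\ne i$. Then $J\le2^{J_i}$, and $J_i$ is independent of $T_i$. Hence
$$\mathbb E\Big(\sum_i\|T_i\|\Big)^q\le\sum_i\mathbb E\big[J^{q-1}\|T_i\|^q\big]\le2\ell^q\,\mathbb E\,2^{(q-1)J}\le2\ell^q\exp(2^{q-1}\mathbb EJ)\le2e\,\ell^q .$$
So $T=\sum_i(T_i-\mathbb ET_i)$ satisfies $\|T\|_q\le4\ell$.

Let $(Z,\Gamma)$ be jointly Gaussian with the same mean and covariance as $(X,T)$. The noncommutative Khintchine inequality [6, §9.8] states that $\|\Gamma\|_q\le C_0\sqrt q\,\|\mathbb E\Gamma^2\|_{q/2}^{1/2}$ for every centered self-adjoint Gaussian matrix $\Gamma$, with $C_0$ universal. Since $\mathbb E\Gamma^2=\mathbb ET^2$, we get $\|\Gamma\|_q\le4C_0\sqrt q\,\ell$.

The centered summands of $X-T$ have norm at most $4\ell$. Apply Theorem 2 to $X-T$ and its Gaussian model $Z-\Gamma$, and use the triangle inequality. ∎
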